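\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\QT}{\mathbb T^d_\Theta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Jackson's inequality in noncommutative $L_p$]{Jackson's inequality in noncommutative $L_p$-spaces for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A17, 46L52; Secondary 41A27, 41A65, 46E35, 47B10}
\keywords{Jackson inequality; moduli of smoothness; noncommutative $L_p$-spaces; quantum tori; Mazur map; Besov spaces}

\begin{abstract}
We prove Jackson's inequality for moduli of smoothness of any order in noncommutative $L_p$-spaces with $0<p<1$. It holds for every continuous action of $\R^d$ on a von Neumann algebra, with a constant depending only on $p$, $d$, and the order. Unlike in the commutative case, it cannot in general be realized by families of linear operators. As applications, we describe Besov spaces by best approximations, prove the Ulyanov inequality on quantum tori, and show that smooth functions act on Besov spaces for all $s>0$.
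\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal of the paper}
Jackson's inequality bounds the error of best approximation by band-limited elements in terms of a modulus of smoothness. For a group of isometries of a Banach space it is proved by convolution with a suitable kernel. This covers noncommutative $L_p$-spaces with $p\ge1$. For $p<1$, convolution with an integrable kernel is unbounded. In $L_p(\mathbb T^d)$ and $L_p(\R^d)$ one overcomes this by using the values of the function, for instance by sampling it on a randomly shifted lattice. An element of a von Neumann algebra has no such values, and the known direct theorems for quantum tori and matrix algebras stop at $p=1$.

Our aim is to remove this restriction. We prove Jackson's inequality for all $0<p<1$, all orders, and all von Neumann algebras. We also prove it in a class of symmetric spaces that includes weak $L_1$.

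The approximation is nonlinear. We arrange the translates of an operator in a weighted row and take an odd root of this row. The root lies in a Banach space, where convolution is available, and the inverse of the root map is a polynomial. The main point is that, although roots are only H\"older continuous, the root of the row is as smooth as we wish, up to a small error.

We write $F\lesssim G$ if $F\le CG$, where $C$ depends only on the fixed numerical parameters, and $F\asymp G$ if $F\lesssim G\lesssim F$. The closed ball of radius $\sigma$ centered at $0\in\R^d$ is denoted by $B_\sigma$.

Subsection~1.2 contains the definitions, and Subsection~1.3 contains the results together with comments on earlier work. Section~2 is devoted to inequalities for band-limited elements and for the Mazur map. The theorems are proved in Section~3.

\subsection{Definition of moduli of smoothness and band-limited elements}
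Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $\mu_t(x)$ be the generalized singular numbers of a $\tau$-measurable operator $x$, see~\cite{FK}. Let $(\alpha_h)_{h\in\R^d}$ be a group of $\tau$-preserving $*$-automorphisms of $\M$ that is pointwise weak$^*$ continuous. It acts on measurable operators and preserves singular numbers.

Let $m$ be an odd positive integer, $\theta=1/m$, and let $Y$ be a rearrangement invariant Banach function space on $(0,\infty)$ in the sense of~\cite{BS}. In particular, $Y$ has the Fatou property. Put
\[
\|u\|_Y=\|\mu(u)\|_Y,\qquad \|x\|_X=\|\mu(x)^\theta\|_Y^m,
\]
and denote the corresponding operator spaces by $Y(\M)$ and $X(\M)$. We say that $X$ is \emph{admissible of index} $m$. It is then also admissible of index $3m$, so we may assume $m\ge3$. The space $Y$ itself is admissible of index $1$.

The choice $Y=L_{mp}$, $mp\ge1$, gives $X=L_p$; in this case we use the subscript $p$. All Lorentz spaces $L_{p,q}$, $0<p<\infty$, $0<q\le\infty$, are admissible up to an equivalent quasi-norm. We use the following standard facts.

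\begin{itemize}
\item[(A)] The space $X(\M)$ is complete and $\|x+y\|_X^\theta\le\|x\|_X^\theta+\|y\|_X^\theta$. In $L_p$, $p\le1$, this inequality holds with the exponent $p$. See \cite[Theorem~4.7]{FK} and~\cite{Su}.
\item[(B)] We have $\mu_{nt}(u_1\cdots u_n)\le\prod_i\mu_t(u_i)$, and dilation by $n$ has norm at most $n$ in $Y$. Hence $\|u_1\cdots u_m\|_X\le m^m\prod_i\|u_i\|_Y$.
\item[(C)] The norm of $Y$ is monotone under submajorization. The closed balls of $Y(\M)$ are closed in $L_1(\M)+\M$ for the weak topology defined by $L_1(\M)\cap\M$, see~\cite{DDP}. Therefore Minkowski's inequality holds in $Y(\M)$ for integrals taken in this weak sense.
\end{itemize}

For $r\in\N$, set $\Delta_h^r=(\alpha_h-\mathrm{id})^r$ and
\[
\omega_r(x,\delta)_X=\sup_{|h|\le\delta}\|\Delta_h^rx\|_X,\qquad
\omega_r^{(j)}(x,\delta)_X=\sup_{|t|\le\delta}\|\Delta_{t\mathrm e_j}^rx\|_X,
\]
where $\mathrm e_1,\dots,\mathrm e_d$ is the standard basis of $\R^d$.

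Since integrable functions do not act on $X(\M)$, we define the spectrum by means of discrete measures. Let $\mathcal D$ be the convolution algebra of measures $\nu=\sum_j a_j\delta_{h_j}$ such that $\sum_j|a_j|^\varepsilon<\infty$ for every $\varepsilon>0$. Put
\[
\widehat\nu(\xi)=\sum_ja_je^{i(h_j,\xi)},\qquad \nu(\alpha)x=\sum_ja_j\alpha_{h_j}x.
\]
We write $y\in\B_\sigma$ if $\nu(\alpha)y=0$ for every $\nu\in\mathcal D$ such that $\widehat\nu$ vanishes near $B_\sigma$. The set $\B_\sigma\cap X(\M)$ is a closed subspace, invariant under $\alpha$ and under taking adjoints. The error of best approximation is
\[
E_\sigma(x)_X=\inf\{\|x-y\|_X:\ y\in\B_\sigma\cap X(\M)\}.
\]

Our main example is the quantum torus $\QT$, where $\Theta$ is a real skew-symmetric matrix, see~\cite{XXY}. It is generated by unitaries with $U_kU_j=e^{2\pi i\Theta_{kj}}U_jU_k$. It carries a tracial state and the action $\alpha_hU^k=e^{i(h,k)}U^k$, where $U^k=U_1^{k_1}\cdots U_d^{k_d}$. Here $\B_\sigma$ consists of the polynomials $\sum_{|k|\le\sigma}a_kU^k$. For conjugation by $\mathrm{diag}(e^{i(h,k)})$ on $B(\ell_2(\Z^d))$, the space $\B_\sigma$ consists of the matrices of bandwidth $\sigma$. For translations on $L_p(\R^d)$, it consists of the entire functions of exponential type $\sigma$. These descriptions are checked in Remark~\ref{remB}. Quantum Euclidean spaces with their translations are another example.

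\subsection{Main results}

\begin{theorem}\label{thJ} {\sc (Jackson inequality).}
Let $r\in\N$.

{\rm (i)} Let $X$ be admissible of index $m$. Then, for all $x\in X(\M)$ and $\sigma>0$,
\begin{equation}\label{J}
E_\sigma(x)_X\le C\sum_{j=1}^d\omega_r^{(j)}\Big(x,\frac1\sigma\Big)_X\le Cd\,\omega_r\Big(x,\frac1\sigma\Big)_X,
\end{equation}
where $C$ depends only on $m$, $r$, and $d$. In particular, \eqref{J} holds in $L_p(\M)$ for all $0<p<1$.

{\rm (ii)} Let $\M$ be an arbitrary von Neumann algebra, let $\alpha$ be any pointwise weak$^*$ continuous action of $\R^d$ on $\M$, and let $0<p<1$. Then \eqref{J} holds in the Haagerup space $L_p(\M)$, with $C$ depending only on $p$, $r$, and $d$.
\end{theorem}

For Banach spaces, inequality~\eqref{J} is classical; see \cite{DL} and, for abstract group actions, \cite{GK,Pe}. For periodic functions and $0<p<1$, it goes back to Storozhenko, Krotov, and Oswald~\cite{SKO} and Ivanov~\cite{Iv}; see also~\cite{SO}. Runovski~\cite{Ru} showed that it is realized by families of linear operators depending on a shift. The case of $L_p(\R)$ was treated in \cite{Ta,BRS}, and that of $L_p(\R^d)$ by Kolomoitsev and Tikhonov~\cite{KT}. To the best of our knowledge, for $p<1$ the inequality was not known for irrational quantum tori or for Schatten classes, even when $r=1$.

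There is no such theorem for general groups of isometries of quasi-Banach spaces. Indeed, de Leeuw~\cite{dL} constructed a nonzero closed translation invariant subspace of $L_p(\mathbb T)$, $p<1$, that contains no exponentials. The next result shows that the method of linear families does not extend either.

\begin{theorem}\label{thL} {\sc (Absence of linear methods).}
Let $0<p<1$, $r\in\N$, $\sigma,\delta>0$, and suppose that $\Theta$ has an irrational entry. There is no measurable family of linear maps $V_\lambda$ from the polynomials on $\QT$ to $\B_\sigma$, indexed by a probability space $\Omega$, such that for some $C$ and all polynomials $x$,
\[
\int_\Omega\|x-V_\lambda x\|_p^p\,d\lambda\le C\,\omega_r(x,\delta)_p^p.
\]
\end{theorem}

For $y\in\B_\sigma$, let $D_\zeta^ry$ denote the $r$-th derivative of $t\mapsto\alpha_{t\zeta}y$ at $t=0$.

\begin{theorem}\label{thI} {\sc (Inverse theorem and realization).}
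Let $x\in L_p(\M)$, $0<p<1$, and $r\in\N$. Then, for $n\ge0$ and $\sigma>0$,
\begin{equation}\label{inv}
\omega_r(x,2^{-n})_p^p\lesssim2^{-nrp}\Big(\|x\|_p^p+\sum_{k=0}^n2^{krp}E_{2^k}(x)_p^p\Big)
\end{equation}
and
\begin{equation}\label{real}
\omega_r\Big(x,\frac1\sigma\Big)_p\asymp\inf_{y\in\B_\sigma\cap L_p}\Big\{\|x-y\|_p+\sigma^{-r}\sup_{|\zeta|=1}\|D_\zeta^ry\|_p\Big\}.
\end{equation}
\end{theorem}

In the commutative case, realizations replace the $K$-functionals, which vanish for $p<1$, see~\cite{DHI}. The form~\eqref{real} with directional derivatives was obtained for $L_p(\R^d)$ in~\cite{KT}. For the $K$-functional on quantum tori with $p\ge1$ see~\cite{XXY}.

\medskip

For $0<s<r$ and $0<q\le\infty$, define the Besov space $\mathbf B^s_{p,q}(\M)$ by the quasi-norm
\[
\|x\|_{\mathbf B^s_{p,q}}=\|x\|_p+\big\|\big(2^{ks}\omega_r(x,2^{-k})_p\big)_{k\ge0}\big\|_{\ell_q}.
\]
Let $(\varphi_j)_{j\ge0}$ be a standard smooth dyadic partition of unity on $\R^d$. Thus $\varphi_0$ is supported in $B_2$, and $\varphi_j=\varphi(2^{-j}\cdot)$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. On $\QT$, let $\varphi_j(D)$ be the corresponding Fourier multipliers.

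\begin{theorem}\label{thB} {\sc (Besov spaces).}
Let $0<p<1$, $0<q\le\infty$, and $0<s<r$. Then
\begin{equation}\label{bes}
\|x\|_{\mathbf B^s_{p,q}}\asymp\|x\|_p+\big\|\big(2^{ks}E_{2^k}(x)_p\big)_{k\ge0}\big\|_{\ell_q}.
\end{equation}
If $\M=\QT$ and $s>d(1/p-1)$, then $\mathbf B^s_{p,q}$ is the space of distributions $x$ with $\big(2^{js}\|\varphi_j(D)x\|_p\big)_{j\ge0}\in\ell_q$, and the quasi-norms are equivalent.
\end{theorem}

For $p,q\ge1$, Besov spaces were characterized by differences by Xiong, Xu, and Yin~\cite{XXY} on quantum tori and by Chen and Hong~\cite{CH} on quantum Euclidean spaces; see also~\cite{DHLL}. Besov spaces on quantum tori with $p<1$, defined on the Fourier side, were studied in~\cite{RST}. Equivalence~\eqref{bes} also covers the range $0<s\le d(1/p-1)$.

\begin{theorem}\label{thU} {\sc (Ulyanov inequality).}
Let $x\in L_p(\QT)$, $0<p<1$, $p<q\le\infty$, $r\in\N$, and $\gamma=d(1/p-1/q)$. Put $q_1=q$ if $q<\infty$ and $q_1=1$ if $q=\infty$. If the integral below is finite, then $x\in L_q(\QT)$ and
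\begin{equation}\label{ul}
\omega_r(x,\delta)_q\lesssim\bigg(\int_0^\delta\Big(\frac{\omega_r(x,t)_p}{t^\gamma}\Big)^{q_1}\frac{dt}t\bigg)^{1/q_1},\qquad0<\delta\le1.
\end{equation}
The constant does not depend on $\Theta$.
\end{theorem}

For $\Theta=0$ this inequality is known; we follow the scheme of Ditzian and Tikhonov~\cite{DT}. It yields the limiting embedding $\mathbf B^\gamma_{p,q_1}(\QT)\subset L_q(\QT)$.

\begin{theorem}\label{thS} {\sc (Superposition).}
Let $0<p<1$, $r\in\N$, $F\in C^\infty(\R)$, and $F(0)=0$. If $x\in L_p(\M)\cap\M$ is self-adjoint, then
\begin{equation}\label{sup}
E_\sigma(F(x))_p\le C\,\omega_r\Big(x,\frac1\sigma\Big)_p,\qquad\sigma>0,
\end{equation}
and $\|F(x)\|_{\mathbf B^s_{p,q}}\le C\|x\|_{\mathbf B^s_{p,q}}$ for all $0<s<r$ and $0<q\le\infty$. The constants depend only on $F$, $\|x\|_\infty$, and the numerical parameters.
\end{theorem}

For $p\ge1$, estimates of this kind on quantum Euclidean spaces are due to McDonald~\cite{Mc} for smooth symbols and to Chen and Hong~\cite{CH} for symbols of finite smoothness. In \cite{CH} it is asked whether they extend to $p<1$. Theorem~\ref{thS} gives such an extension for smooth symbols and for the spaces defined by differences. We do not determine the minimal smoothness of $F$.

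\section{Useful inequalities}

In this section $X$ is admissible of index $m\ge3$.

\subsection{Inequalities for band-limited elements}
For a function $f$ we use the Fourier transform $\widehat f(\xi)=\int f(h)e^{-i(h,\xi)}dh$. Fix a real even Schwartz function $K_1$ on $\R$ such that $\widehat{K_1}=1$ on $[-2,2]$, $\widehat{K_1}(\xi)=0$ for $|\xi|\ge2\pi-2$, and $\sum_{j\in\Z}\widehat{K_1}(\xi+2\pi j)=1$. Put $K(h)=\prod_{j=1}^dK_1(h_j)$ and $\kappa=2\pi\sqrt d$. By Poisson's formula,
\begin{equation}\label{ker}
K(l)=\delta_{l,0},\quad l\in\Z^d,\qquad\sum_{l\in\Z^d}K(h-l)e^{i(l,\xi)}=e^{i(h,\xi)},\quad\xi\in[-2,2]^d.
\end{equation}
Differentiating at $\xi=0$, we see that $\sum_lK(h-l)P(l)=P(h)$ for every algebraic polynomial $P$.

Replacing $\alpha_h$ by $\alpha_{h/\sigma}$ turns $\B_\sigma$ into $\B_1$ and the step $1/\sigma$ into $1$. We use this reduction to $\sigma=1$ freely.

\begin{lemma}\label{lemB}
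{\rm (i)} If $y\in\B_\sigma\cap X(\M)$, then
\begin{equation}\label{samp}
\alpha_hy=\sum_{l\in\Z^d}K(\sigma h-l)\,\alpha_{l/\sigma}y,\qquad h\in\R^d.
\end{equation}

{\rm (ii)} Let $X_1,\dots,X_n$ be admissible spaces such that multiplication is bounded from $X_1(\M)\times\dots\times X_n(\M)$ to $X(\M)$. If $y_i\in\B_\sigma\cap X_i(\M)$, then $y_1\cdots y_n\in\B_{\kappa n\sigma}$.

{\rm (iii)} If $y\in\B_\sigma\cap X(\M)$, $|\zeta|=1$, and $0<\delta\le1/\sigma$, then
\[
\delta^{-r}\|\Delta^r_{\delta\zeta}y\|_X\asymp\|D_\zeta^ry\|_X\lesssim\sigma^r\|y\|_X.
\]
\end{lemma}

\begin{proof}
Let $\sigma=1$. By~\eqref{ker}, the transform of $\delta_h-\sum_lK(h-l)\delta_l$ vanishes near $B_1$. This gives (i).

Multiplying the expansions~\eqref{samp}, we obtain
\[
\alpha_h(y_1\cdots y_n)=\sum_{l_1,\dots,l_n}f_{l_1,\dots,l_n}(h)\,\alpha_{l_1}y_1\cdots\alpha_{l_n}y_n,\qquad f_{l_1,\dots,l_n}(h)=\prod_{i=1}^nK(h-l_i).
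\]
The sum $\sum|f_{l_1,\dots,l_n}(h)|^\theta$ is bounded uniformly in $h$, so we may apply a measure $\nu\in\mathcal D$ term by term. Each $\widehat f_{l_1,\dots,l_n}$ is supported in $B_{\kappa n}$. If $\widehat\nu$ vanishes on this ball, then $\int f_{l_1,\dots,l_n}d\nu=0$. This proves (ii).

Termwise differentiation of~\eqref{samp} gives $D_\zeta^ry=\sum_l\partial_\zeta^rK(-l)\alpha_ly$, and hence $\|D^r_\zeta y\|_X\lesssim\|y\|_X$. By~\eqref{ker}, the measure in this formula has the transform $(i(\zeta,\xi))^r$ near $B_1$. Take $\chi_0\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ near $B_1$, and consider
\[
\chi_0(\xi)\Big(\frac{e^{i\delta(\zeta,\xi)}-1}{i\delta(\zeta,\xi)}\Big)^{\pm r}.
\]
All derivatives of these two functions are bounded uniformly in $\zeta$ and $0<\delta\le1$. Their $2\pi$-periodizations are therefore the transforms of measures $\nu_\pm$ on $\Z^d$ whose coefficients decrease rapidly, uniformly in $\zeta$ and $\delta$. By the definition of $\B_1$,
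\[
\delta^{-r}\Delta^r_{\delta\zeta}y=\nu_+(\alpha)D_\zeta^ry,\qquad D_\zeta^ry=\delta^{-r}\nu_-(\alpha)\Delta^r_{\delta\zeta}y.
\]
Now (iii) follows from (A).
\end{proof}

Part (iii) is the Nikolskii--Stechkin--Boas inequality; compare~\cite{KT} for $L_p(\R^d)$.

\begin{remark}\label{remB}\rm
If $z\ne0$ and $\alpha_hz=e^{i(h,k)}z$, then $\nu(\alpha)z=\widehat\nu(k)z$. Taking for $\widehat\nu$ smooth functions with a large period, we see that $z\in\B_\sigma$ if and only if $|k|\le\sigma$. The same argument, applied to each matrix entry, identifies $\B_\sigma$ with the band matrices.

On $\QT$, let $y\in\B_\sigma$ and apply~\eqref{samp} with $N/(2\pi)\ge\sigma$, $N\in\N$, in place of $\sigma$. By periodicity, the orbit of $y$ spans a finite-dimensional subspace of $\B_\sigma$ on which $\alpha$ is continuous. So $y$ is a sum of eigenvectors $z$ with frequencies $k\in\Z^d\cap B_\sigma$. Each $z(U^k)^*$ is a scalar, because the spectral projections of its real and imaginary parts are invariant. Thus $y$ is a polynomial.

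In $L_p(\R^d)$, $p<1$, formula~\eqref{samp} and Fubini's theorem represent $y\in\B_\sigma$ as a sampling series with coefficients in $\ell_p$. Hence $y\in L_1(\R^d)$, and the definition of $\B_\sigma$ says exactly that $\operatorname{supp}\widehat y\subset B_\sigma$.
\end{remark}

For an arbitrary $x\in X(\M)$, we measure the failure of~\eqref{samp} by
\[
\rho(x)=\sup_{h\in\R^d}\Big\|\alpha_hx-\sum_{l\in\Z^d}K(h-l)\alpha_lx\Big\|_X.
\]
By Lemma~\ref{lemB}(i),
\begin{equation}\label{rhoinv}
\rho(x-y)=\rho(x),\qquad y\in\B_1\cap X(\M).
\end{equation}
The next lemma is a vector-valued version of the sampling estimate from~\cite{BRS}. We pass from one variable to several as in the proof of Jackson's inequality in~\cite{KT}.

\begin{lemma}\label{lemR}
For $x\in X(\M)$ and $r\in\N$, we have $\rho(x)\lesssim\sum_{j=1}^d\omega_r^{(j)}(x,1)_X$.
\end{lemma}

\begin{proof}
For a bounded function $f:\R\to X(\M)$, put $|f|_\infty=\sup_t\|f(t)\|_X$ and $\Omega_k(f,\delta)=\sup_{|u|\le\delta}|\Delta_u^kf|_\infty$, where $\Delta_u$ is the usual difference. Let
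\[
Sf(t)=\sum_{l\in\Z}K_1(t-l)f(l),\qquad g=f-Sf.
\]
We claim that
\begin{equation}\label{one}
|g|_\infty\lesssim\Omega_r(f,1).
\end{equation}

Suppose that a sequence $(a_l)$ decreases rapidly and $\sum_la_ll^j=0$ for $0\le j<r$. Then $\sum_la_le^{il\xi}=(e^{i\xi}-1)^r\sum_lb_le^{il\xi}$, where $(b_l)$ decreases rapidly, with bounds depending only on those for $(a_l)$. Consequently,
\begin{equation}\label{div}
\Big\|\sum_la_lf(lu)\Big\|_X=\Big\|\sum_lb_l\Delta_u^rf(lu)\Big\|_X\lesssim\Omega_r(f,|u|).
\end{equation}
We apply this twice. In both cases the moment conditions hold because $S$ reproduces polynomials. We may assume $t\in[0,1]$, since $S$ commutes with integer shifts.

First, for $|u|\le1$ we have $\Delta_u^rSf(t)=\sum_l\Delta_u^rK_1(t-l)f(l)$. Hence
\begin{equation}\label{g1}
\Omega_r(g,1)\lesssim\Omega_r(f,1).
\end{equation}
Second, for $N\in\N$ and $t\in N^{-1}\Z$, the value $g(t)$ is a sum of the form~\eqref{div} with $u=1/N$. Hence
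\begin{equation}\label{g2}
\sup_{t\in N^{-1}\Z}\|g(t)\|_X\le C_N\Omega_r(f,1).
\end{equation}

Next we use Marchaud's argument. The identity $\Delta_{2u}^k=(2+\Delta_u)^k\Delta_u^k$ gives
\[
\Omega_k(g,\delta)^\theta\le2^{-\theta}\Omega_k(g,2\delta)^\theta+C\Omega_{k+1}(g,\delta)^\theta.
\]
Iterating, we get $\Omega_k(g,2^{-n}\delta)^\theta\lesssim2^{-n\theta}|g|_\infty^\theta+\Omega_{k+1}(g,\delta)^\theta$ uniformly in $n$. Use this for $k=1,\dots,r-1$ and take $N=2^{nr}$. Together with~\eqref{g1} and~\eqref{g2}, this yields
\[
|g|_\infty^\theta\le\sup_{t\in N^{-1}\Z}\|g(t)\|_X^\theta+\Omega_1(g,1/N)^\theta\le C2^{-n\theta}|g|_\infty^\theta+C_N'\Omega_r(f,1)^\theta,
\]
where $C$ does not depend on $n$. Since $|g|_\infty<\infty$, a large $n$ gives~\eqref{one}.

Now let $f(h)=\alpha_hx$, $h\in\R^d$, and let $S_j$ be the operator $S$ acting in the $j$-th variable. The operators $S_j$ are bounded in the uniform quasi-norm, and
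\[
f-S_1\cdots S_df=\sum_{j=1}^dS_1\cdots S_{j-1}(f-S_jf).
\]
It remains to apply~\eqref{one} to each $f-S_jf$.
\end{proof}

\subsection{Inequalities for the Mazur map}
If $x=v|x|$ is the polar decomposition, put $\Phi(x)=v|x|^\theta$. Then $\|\Phi(x)\|_Y=\|x\|_X^\theta$. Since $m$ is odd, the inverse of $\Phi$ is a polynomial:
\begin{equation}\label{poly}
x=(uu^*)^{(m-1)/2}u,\qquad u=\Phi(x).
\end{equation}
For $m=3$ this observation is used in~\cite{PR}.

The following H\"older estimate is known. It goes back to \cite{BKS,An}, and more general versions are given in \cite{Ri,HSZ}. We include a short proof of the case we need.

\begin{lemma}\label{lemH}
For $x,y\in X(\M)$ and $t>0$,
\begin{equation}\label{hol}
\int_0^t\mu_s(\Phi(x)-\Phi(y))\,ds\lesssim\int_0^t\mu_s(x-y)^\theta ds.
\end{equation}
In particular, $\|\Phi(x)-\Phi(y)\|_Y\lesssim\|x-y\|_X^\theta$.
\end{lemma}

\begin{proof}
Replacing $x$ by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, and similarly for $y$, we may assume that both operators are self-adjoint. The functional $u\mapsto\int_0^t\mu_s(u)ds$ is a norm on $L_1(\M)+\M$. We have
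\[
\Phi(x)=c\int_0^\infty\operatorname{Re}(x+i\lambda)^{-1}\lambda^\theta d\lambda,\qquad\int_0^\infty\min\Big(\frac1\lambda,\frac b{\lambda^2}\Big)\lambda^\theta d\lambda=\frac{b^\theta}{\theta(1-\theta)}.
\]
The first integral converges absolutely in this norm, by the second formula and the bound $\mu_s(\operatorname{Re}(x+i\lambda)^{-1})\le\min(1/\lambda,\mu_s(x)/\lambda^2)$. The resolvent identity gives
\[
\mu_s\big((x+i\lambda)^{-1}-(y+i\lambda)^{-1}\big)\le\min\Big(\frac2\lambda,\frac{\mu_s(x-y)}{\lambda^2}\Big).
\]
Integrating in $s$ and $\lambda$, we obtain~\eqref{hol}. The last assertion follows from~(C).
\end{proof}

Under multiplicative perturbations, $\Phi$ behaves much better.

\begin{lemma}\label{lemS}
Let $R\in\N$, and let $A:B_1\to\M$ be of class $C^R$ in the operator norm, with $A(0)=1$. There are $h_0,C>0$, depending only on $m$, $R$, $d$, and the $C^R$-norm of $A$, such that for all $x\in X(\M)$ and $|h|\le h_0$,
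\begin{equation}\label{smooth}
\Big\|\sum_{j=0}^R(-1)^j\binom Rj\Phi\big(xA(jh)\big)\Big\|_Y\le C|h|^R\|x\|_X^\theta.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $x=v|x|$ is bounded and that $w=x^*x$ is bounded away from zero on its support. For every bounded $z$, we have the norm convergent representation
\[
\Phi(z)=c\int_0^\infty(t+zz^*)^{-1}z\,t^{(\theta-1)/2}dt.
\]
Let $A\in\M$, $B=AA^*-1$, $\|B\|<1$, and $P_t=w(t+w)^{-1}$. Since $t+(1+B)w=(1+BP_t)(t+w)$, we get
\begin{align*}
(t+xAA^*x^*)^{-1}x&=x\big(t+(1+B)w\big)^{-1}\\
&=x(t+w)^{-1}-x(t+w)^{-1}(1+BP_t)^{-1}BP_t.
\end{align*}
Substituting this into the representation of $\Phi(xA)$ gives
\begin{equation}\label{fact}
\Phi(xA)=\Big(\Phi(x)-v|x|^{\theta/2}\,G(B)\,|x|^{\theta/2}\Big)A,
\end{equation}
where
\[
G(B)=c\int_0^\infty a_t(w)(1+BP_t)^{-1}B\,b_t(w)\frac{dt}t
\]
and
\[
a_t(s)=\frac{s^{1/2-\theta/4}t^{1/2+\theta/4}}{t+s},\qquad b_t(s)=\frac{s^{1-\theta/4}t^{\theta/4}}{t+s}.
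\]
For $s>0$, the integrals $\int_0^\infty a_t(s)^2dt/t$ and $\int_0^\infty b_t(s)^2dt/t$ are finite and do not depend on $s$. For $s=0$ they vanish. By the Cauchy--Schwarz inequality for vectors of the underlying Hilbert space,
\[
\Big\|\int_0^\infty a_t(w)H_t\,b_t(w)\frac{dt}t\Big\|\lesssim\sup_t\|H_t\|
\]
for every bounded continuous function $t\mapsto H_t\in\M$. Expand $(1+BP_t)^{-1}$ in a Neumann series and use $\|P_t\|\le1$. We find that $G(B)=\sum_{n\ge1}G_n(B,\dots,B)$, where the $n$-linear maps $G_n$ have norms bounded by a constant depending only on $m$. Thus every derivative of $G$ is bounded on $\{\|B\|\le1/2\}$, independently of $x$.

By (B), the bilinear map $(H,A)\mapsto v|x|^{\theta/2}H|x|^{\theta/2}A$ from $\M\times\M$ to $Y(\M)$ has norm at most $2\|x\|_X^\theta$. Choose $h_0\le1/R$ so that $\|A(h)A(h)^*-1\|\le1/2$ for $|h|\le Rh_0$. By~\eqref{fact}, the function $h\mapsto\Phi(xA(h))$ is of class $C^R$ on $B_{Rh_0}$, with values in the Banach space $Y(\M)$. Its derivatives up to order $R$ are bounded by $C\|x\|_X^\theta$. This proves~\eqref{smooth} for such $x$.

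In the general case, put $x_n=x\,1_{[1/n,n]}(|x|)$. Then $\|x_n\|_X\le\|x\|_X$. By dominated convergence, $\int_0^1\mu_s(x-x_n)^\theta ds\to0$. Hence, by~\eqref{hol}, $\Phi(x_nA(jh))\to\Phi(xA(jh))$ in $L_1(\M)+\M$. By (C), inequality~\eqref{smooth} passes to the limit.
\end{proof}

\section{Proofs of Theorems~\ref{thJ}--\ref{thS}}

The proof of Theorem~\ref{thJ} has two steps. Lemma~\ref{lemM} below gives an approximant with a large spectrum, whose error contains a power of $\|x\|_X$. An iteration then reduces the spectrum and removes this power. Theorem~\ref{thL} does not depend on the other results. Theorems~\ref{thI}--\ref{thS} are deduced from Theorem~\ref{thJ} and Lemma~\ref{lemB}.

\subsection*{Proof of Theorem~\ref{thJ}}

\begin{lemma}\label{lemM}
Let $R\in\N$ and $N\ge1$. There is a map $\Psi_N$ from $X(\M)$ to $\B_{\kappa mN}\cap X(\M)$ such that
\begin{equation}\label{mult}
\|x-\Psi_N(x)\|_X\le C\big(N^{-R}\|x\|_X+\|x\|_X^{1-\theta}\rho(x)^\theta\big),
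\end{equation}
where $C$ depends only on $m$, $R$, and $d$.
\end{lemma}

\begin{proof}
We work in $\mathcal N=\M\,\overline\otimes\,B(\ell_2(\Z^d))$, with the trace $\tau\otimes\operatorname{Tr}$ and the action $\alpha\otimes\mathrm{id}$, again denoted by $\alpha$. Let $e_{lk}$ be the matrix units and $c_k=(1+|k|)^{-m(d+1)}$. Consider the row
\[
\mathbf x=\sum_{k\in\Z^d}c_k\,\alpha_kx\otimes e_{0k}.
\]
Since $\sum_kc_k^\theta<\infty$, we have $\|\mathbf x\|_X\lesssim\|x\|_X$.

Let $A(h)\in1\otimes B(\ell_2(\Z^d))$ be the scalar matrix with entries
\[
A(h)_{lk}=K(h+k-l)\frac{c_k}{c_l}.
\]
We have $c_k/c_l\le(1+|k-l|)^{m(d+1)}$, and $K$ is a Schwartz function. By Schur's test, $A$ is of class $C^\infty$ in the operator norm. By~\eqref{ker}, $A(0)=1$. Moreover,
\[
\alpha_h\mathbf x-\mathbf xA(h)=\sum_kc_k\Big(\alpha_{h+k}x-\sum_lK(h+k-l)\alpha_lx\Big)\otimes e_{0k},
\]
and therefore
\begin{equation}\label{row}
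\|\alpha_h\mathbf x-\mathbf xA(h)\|_X\lesssim\rho(x).
\end{equation}

Put $\mathbf u=\Phi(\mathbf x)$. Then $\|\mathbf u\|_Y\lesssim\|x\|_X^\theta$ and $\alpha_h\mathbf u=\Phi(\alpha_h\mathbf x)$. By~\eqref{row} and Lemma~\ref{lemH},
\[
\|\alpha_h\mathbf u-\Phi(\mathbf xA(h))\|_Y\lesssim\rho(x)^\theta.
\]
Together with Lemma~\ref{lemS}, applied in $\mathcal N$, this gives
\begin{equation}\label{usm}
\|\Delta_h^R\mathbf u\|_Y\lesssim\rho(x)^\theta+|h|^R\|x\|_X^\theta
\end{equation}
for $|h|\le h_0$. For $|h|>h_0$, inequality~\eqref{usm} follows from $\|\Delta_h^R\mathbf u\|_Y\le2^R\|\mathbf u\|_Y$.

Since $Y(\mathcal N)$ is a Banach space, we can apply the classical Jackson construction to $\mathbf u$. Take a Schwartz function $\phi$ with $\int\phi=1$ and $\operatorname{supp}\widehat\phi\subset B_1$, and set
\[
\mathbf v=\int_{\R^d}\phi(h)\big(\mathbf u-(-1)^R\Delta^R_{h/N}\mathbf u\big)dh=\int_{\R^d}\psi(h)\,\alpha_h\mathbf u\,dh,
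\]
where
\[
\psi(h)=\sum_{j=1}^R(-1)^{j+1}\binom Rj\Big(\frac Nj\Big)^d\phi\Big(\frac{Nh}j\Big).
\]
We have $\operatorname{supp}\widehat\psi\subset B_N$. So $\nu*\psi=0$ whenever $\widehat\nu$ vanishes near $B_N$, and hence $\mathbf v\in\B_N$. By (C) and~\eqref{usm},
\begin{equation}\label{uv}
\|\mathbf v\|_Y\lesssim\|x\|_X^\theta,\qquad\|\mathbf u-\mathbf v\|_Y\lesssim\rho(x)^\theta+N^{-R}\|x\|_X^\theta.
\end{equation}

Let $\mathbf z=(\mathbf v\mathbf v^*)^{(m-1)/2}\mathbf v$. By Lemma~\ref{lemB}(ii), $\mathbf z\in\B_{\kappa mN}$. In~\eqref{poly}, replace the $m$ factors $\mathbf u$ and $\mathbf u^*$ by $\mathbf v$ and $\mathbf v^*$ one at a time. Using (B) and~\eqref{uv}, we obtain
\[
\|\mathbf x-\mathbf z\|_X\lesssim\|x\|_X^{1-\theta}\|\mathbf u-\mathbf v\|_Y\lesssim\|x\|_X^{1-\theta}\rho(x)^\theta+N^{-R}\|x\|_X.
\]
Define $\Psi_N(x)$ as the $(0,0)$ entry of $\mathbf z$. Taking this entry is a contraction that commutes with $\alpha$, and the $(0,0)$ entry of $\mathbf x$ is $x$. The lemma follows.
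\end{proof}

We now prove part (i). Let $\sigma=1$ and $\omega=\sum_j\omega_r^{(j)}(x,1)_X$. Fix an even Schwartz function $\eta$ such that $\widehat\eta=1$ near the origin and $\operatorname{supp}\widehat\eta\subset B_1$. For $\Lambda=\kappa mN$, define
\[
V=\nu_\Lambda(\alpha),\qquad\nu_\Lambda=\Lambda^{-d}\sum_{l\in\Z^d}\eta(l/\Lambda)\,\delta_{l/\Lambda}.
\]
By Poisson's formula, $\widehat\nu_\Lambda$ is the $2\pi\Lambda$-periodization of $\widehat\eta$. The operator $V$ has the following three properties.

First, $\sum_l|\Lambda^{-d}\eta(l/\Lambda)|^\theta\lesssim\Lambda^{d(1-\theta)}$. Hence
\begin{equation}\label{V1}
\|Vz\|_X\lesssim N^{d(m-1)}\|z\|_X,\qquad z\in X(\M).
\end{equation}

Second, $V$ maps $\B_\Lambda$ into $\B_1$. Indeed, if $\widehat\nu$ vanishes near $B_1$, then $\widehat\nu\,\widehat\nu_\Lambda$ vanishes on $(-\pi\Lambda,\pi\Lambda)^d$, which is a neighborhood of $B_\Lambda$.

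Third, put $w_j(\xi)=(e^{i\xi_j/\Lambda}-1)^r$. The function $1-\widehat\nu_\Lambda$ vanishes near the common zeros of $w_1,\dots,w_d$. So the periodic functions $g_j=(1-\widehat\nu_\Lambda)\overline{w_j}/\sum_i|w_i|^2$ are smooth, and $1-\widehat\nu_\Lambda=\sum_jg_jw_j$. Writing $g_j=\widehat{\nu_j}$ with $\nu_j\in\mathcal D$, we get
\begin{equation}\label{V3}
\|x-Vx\|_X=\Big\|\sum_{j=1}^d\nu_j(\alpha)\Delta^r_{\mathrm e_j/\Lambda}x\Big\|_X\le C_N\,\omega.
\end{equation}

Take $R=d(m-1)+1$ in Lemma~\ref{lemM}, and define
\begin{equation}\label{iter}
y_0=0,\qquad y_{n+1}=V\big(y_n+\Psi_N(x-y_n)\big),\qquad x_n=x-y_n.
\end{equation}
By induction, $y_n\in\B_1$. Hence, by~\eqref{rhoinv} and Lemma~\ref{lemR},
\[
\rho(x_n)=\rho(x)\lesssim\omega\qquad\text{for all }n.
\]
We have $x_{n+1}=(x-Vx)+V(x_n-\Psi_N(x_n))$. Combining~\eqref{mult}, \eqref{V1}, and~\eqref{V3}, we obtain
\[
\|x_{n+1}\|_X\le\frac{C_1}N\|x_n\|_X+C_N\big(\omega+\|x_n\|_X^{1-\theta}\omega^\theta\big),
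\]
where $C_1$ depends only on $m$ and $d$. Fix $N=\max(1,4C_1)$. By Young's inequality, $\|x_{n+1}\|_X\le\frac12\|x_n\|_X+C\omega$. Therefore
\begin{equation}\label{fin}
\|x-y_n\|_X\le2^{-n}\|x\|_X+2C\omega.
\end{equation}
Letting $n\to\infty$, we arrive at~\eqref{J}.

\medskip

To prove part (ii), we recall the construction of the Haagerup spaces, see~\cite{Te}. Let $\widetilde\M$ be the crossed product of $\M$ by a modular group, with its canonical trace and the dual action $\beta$. Then $L_p(\M)$ is the space of measurable operators $x$ affiliated with $\widetilde\M$ such that $\beta_sx=e^{-s/p}x$ for all $s\in\R$. For such operators, $\mu_t(x)=t^{-1/p}\|x\|_p$, see~\cite{FK}. Thus $L_p(\M)$ is isometrically contained in $L_{p,\infty}(\widetilde\M)$. The action $\alpha$ has a canonical extension to a continuous trace-preserving action on $\widetilde\M$ that commutes with $\beta$, see~\cite{HS}. This extension defines the action on $L_p(\M)$.

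Apply~\eqref{iter} in $X=L_{p,\infty}$, choosing $m$ so that $mp>1$. The maps $V$ and $\Psi_N$ are positively homogeneous of degree one. They commute with each $\beta_s$, because they are built from $\alpha$, polar decompositions, products, series, and weak integrals. Hence all $y_n$ belong to $L_p(\M)$, and~\eqref{fin} completes the proof.\hfill$\square$

\begin{remark}\rm
Theorem~\ref{thJ} also holds in $L_p$ for moduli of fractional order $a>1/p-1$, defined by the binomial series. Indeed, for an integer $r>a+1/p-1$ we have $\Delta_h^r=\Delta_h^{r-a}\Delta_h^a$ and $\sum_j|\binom{r-a}j|^p<\infty$. Hence $\omega_r(x,\delta)_p\lesssim\omega_a(x,\delta)_p$.
\end{remark}

\subsection*{Proof of Theorem~\ref{thL}}
Suppose that such a family exists, and put $Tx(\lambda)=\tau(V_\lambda x)$. The space $\B_\sigma$ is finite-dimensional, and $\omega_r(x,\delta)_p^p\le2^r\|x\|_p^p$. Hence $T$ extends to a bounded operator from $L_p(\QT)$ to $L_p(\Omega)$. Since $\omega_r(1,\delta)_p=0$, we have $T1=1$.

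If $\Theta_{kj}$ is irrational, then $U_j$ and $U_k$ generate a factor of type $\mathrm{II}_1$. So, for every $n$, the algebra $\QT$ contains $n\times n$ matrix units $e_{ij}$ with $\sum_ie_{ii}=1$. For independent random signs $\varepsilon_i$, put $x_\varepsilon=\sum_{i,j}\varepsilon_i\varepsilon_je_{ij}$. This operator is $n$ times a projection of trace $1/n$, so $\|x_\varepsilon\|_p^p=n^{p-1}$.

For almost every $\lambda$, the function $f(\varepsilon)=Tx_\varepsilon(\lambda)$ is a polynomial of degree at most two in the signs, with mean $1$. Bonami's inequality $\|f\|_4\le3\|f\|_2$, see~\cite{Bo}, and H\"older's inequality give $1\le\|f\|_2\lesssim\|f\|_p$. Integrating the $p$-th power in $\lambda$, we obtain
\[
1\lesssim\mathbb E\,\|Tx_\varepsilon\|_p^p\le\|T\|^pn^{p-1}.
\]
This is false for large $n$.\hfill$\square$

\subsection*{Proof of Theorem~\ref{thI}}
Choose $y_k\in\B_{2^k}$ with $\|x-y_k\|_p\le E_{2^k}(x)_p+\varepsilon$, and write
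\[
x=(x-y_n)+y_0+\sum_{k=1}^n(y_k-y_{k-1}).
\]
By Lemma~\ref{lemB}(iii), $\omega_r(y,2^{-n})_p\lesssim2^{(k-n)r}\|y\|_p$ for $y\in\B_{2^k}$, $k\le n$. Summing the $p$-th powers and letting $\varepsilon\to0$, we get~\eqref{inv}.

For $y\in\B_\sigma$, the same lemma gives $\omega_r(y,1/\sigma)_p\asymp\sigma^{-r}\sup_{|\zeta|=1}\|D_\zeta^ry\|_p$. The upper estimate of the modulus in~\eqref{real} follows from
\[
\omega_r(x,1/\sigma)_p\lesssim\|x-y\|_p+\omega_r(y,1/\sigma)_p.
\]
For the lower estimate, interchange $x$ and $y$ in this inequality and choose $y$ by Theorem~\ref{thJ}.\hfill$\square$

\subsection*{Proof of Theorem~\ref{thB}}
Equivalence~\eqref{bes} follows from~\eqref{J}, \eqref{inv}, and the discrete Hardy inequality.

On $\QT$ we use the Nikolskii inequality from~\cite{RST}:
\begin{equation}\label{nik}
\|y\|_u\lesssim\sigma^{d(1/p-1/u)}\|y\|_p,\qquad y\in\B_\sigma,\quad\sigma\ge1,\quad p<u\le\infty.
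\end{equation}
Its constant does not depend on $\Theta$. Indeed, $\|y\|_\infty^2\lesssim\sigma^d\|y\|_2^2\le\sigma^d\|y\|_\infty^{2-p}\|y\|_p^p$, which gives the case $u=\infty$, and the other cases follow from it.

Let $x\in\mathbf B^s_{p,q}$ and $s>d(1/p-1)$. By~\eqref{bes}, we can write $x=\sum_{k\ge0}z_k$, where $z_k\in\B_{2^k}$ and $\|(2^{ks}\|z_k\|_p)\|_{\ell_q}\lesssim\|x\|_{\mathbf B^s_{p,q}}$. By~\eqref{nik}, the series converges in $L_1$. We have $\varphi_j(D)z_k=0$ for $k<j$. For $k\ge j$, the multiplier $\varphi_j(D)$ acts on $\B_{2^k}$ as the measure on $2^{-k}\Z^d$ whose transform is the periodization of $\varphi_j$. Estimating this measure as in~\eqref{V1}, we get
\[
\|\varphi_j(D)x\|_p^p\lesssim\sum_{k\ge j}2^{(k-j)d(1-p)}\|z_k\|_p^p.
\]
Hardy's inequality now gives one embedding.

Conversely, let $(2^{js}\|\varphi_j(D)x\|_p)\in\ell_q$. By~\eqref{nik}, the series $\sum_j\varphi_j(D)x$ converges to $x$ in $L_1$. Moreover, $E_{2^{n+1}}(x)_p^p\le\sum_{j>n}\|\varphi_j(D)x\|_p^p$. It remains to apply Hardy's inequality and~\eqref{bes}.\hfill$\square$

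\subsection*{Proof of Theorem~\ref{thU}}
Let $2^{-n-1}<\delta\le2^{-n}$. Put $a_k=\omega_r(x,2^{-k})_p$ for $k\ge n$ and $a_k=0$ for $k<n$. By Theorem~\ref{thJ}, there are $y_k\in\B_{2^k}$, $k\ge n$, with $\|x-y_k\|_p\lesssim a_k$. Then $x-y_n=\sum_{k\ge n}(y_{k+1}-y_k)$ in $L_p$. We claim that
\begin{equation}\label{tail}
\|x-y_n\|_q\lesssim\big\|(2^{k\gamma}a_k)\big\|_{\ell_{q_1}}.
\end{equation}
For $q=\infty$ this follows at once from~\eqref{nik}. For $q<\infty$, estimate the terms with $k\le j$ in $L_\infty$ and the remaining terms in $L_p$. This gives
\[
2^{-jd/q}\mu_{2^{-jd}}(x-y_n)\lesssim\sum_{k\le j}2^{(k-j)d/q}2^{k\gamma}a_k+\Big(\sum_{k>j}2^{(j-k)\gamma p}(2^{k\gamma}a_k)^p\Big)^{1/p}.
\]
Taking the $\ell_q$ quasi-norm in $j\ge1$, we obtain~\eqref{tail}.

For $|h|\le2^{-n}$, apply~\eqref{nik} to the polynomial $\Delta_h^ry_n$. We get
\[
\|\Delta_h^ry_n\|_q\lesssim2^{n\gamma}\|\Delta_h^ry_n\|_p\lesssim2^{n\gamma}a_n.
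\]
So $\omega_r(x,\delta)_q$ is bounded by a multiple of the right-hand side of~\eqref{tail}. The identity $\Delta_{jh}=(\mathrm{id}+\alpha_h+\dots+\alpha_{(j-1)h})\Delta_h$ implies
\begin{equation}\label{doub}
\omega_r(x,jt)_p\le j^{r/p}\omega_r(x,t)_p,\qquad j\in\N.
\end{equation}
This allows us to replace the sum by the integral in~\eqref{ul}.\hfill$\square$

\subsection*{Proof of Theorem~\ref{thS}}
Let $x\ne0$ and $\sigma',\varepsilon>0$. The space $L_p\cap L_\infty$ with the quasi-norm $\max(\|\cdot\|_p,\lambda\|\cdot\|_\infty)$ is admissible, with an index that does not depend on $\lambda>0$. Apply Theorem~\ref{thJ} in this space with $\lambda=(\omega_r(x,1/\sigma')_p+\varepsilon)/\|x\|_\infty$, and take the real part of the approximant. We obtain a self-adjoint $y\in\B_{\sigma'}$ such that
\begin{equation}\label{sim}
\|x-y\|_p\lesssim\omega_r(x,1/\sigma')_p+\varepsilon,\qquad\|y\|_\infty\lesssim\|x\|_\infty.
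\end{equation}
After rescaling $x$ and $F$, we may assume that $x$ and all these $y$ are contractions.

Let $T_j$ and $S_j$ be the Chebyshev polynomials of the first and second kind. On $[-1,1]$ we have $F=\sum_{j\ge1}b_j(T_j-T_j(0))$, where $(b_j)$ decreases rapidly. The recurrence relation gives
\[
T_j(x)-T_j(y)=S_{j-1}(x)(x-y)+2\sum_{i=1}^{j-1}S_{j-1-i}(x)(x-y)T_i(y).
\]
Hence $\|T_j(x)-T_j(y)\|_p\le2j^{1+1/p}\|x-y\|_p$. Taking $y=0$, we see that $\|F(x)\|_p\le C\|x\|_p$.

Now choose $y_j$ as in~\eqref{sim} with $\sigma'=\sigma/(\kappa j)$. By Lemma~\ref{lemB}(ii), $T_j(y_j)-T_j(0)\in\B_\sigma$. Therefore, by~\eqref{doub},
\[
E_\sigma(F(x))_p^p\le\sum_{j\ge1}|b_j|^p\|T_j(x)-T_j(y_j)\|_p^p\lesssim\big(\omega_r(x,1/\sigma)_p+\varepsilon\big)^p\sum_{j\ge1}|b_j|^pj^{p+1+r}.
\]
Letting $\varepsilon\to0$ gives~\eqref{sup}. The estimate in $\mathbf B^s_{p,q}$ follows from~\eqref{sup} and~\eqref{bes}.\hfill$\square$

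\end{document}
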